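# Oracle c.c.c. with arbitrary commitments

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shelah's non-Cohen oracle c.c.c. uses $\diamondsuit$ and $\square_{\omega_1}$ to build c.c.c. iterations of length $\omega_2$ that keep given reals generic for definable c.c.c. forcings. In §1 we prove the iteration theorem, with a necessary correction, for commitments given by arbitrary Polish spaces of generic filters, and from a principle strictly weaker than square. In §2 we determine exactly which types can be omitted while reals are added at every step. In §3 we show that $\diamondsuit$ alone does not suffice, and that the theorem fails at length $\omega_2+\omega$.

## §0 Introduction

The question behind [Sh669] is whether the oracle c.c.c. of [Shf, IV] can be freed from Cohen forcing. The answer proposed there is an iteration of length $\omega_2$ with *commitments*. A commitment says that a real $\nu_\alpha$, generic over the oracle model $M_\alpha$ for a definable c.c.c. forcing, stays generic over $M_\alpha[G\cap\alpha]$. We extend this in three ways.

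1. A commitment may be any coherent system of Polish spaces of generic filters (1.5, 1.11).
2. Square is replaced by a principle $\boxtimes_{\mathcal D}$, which can hold where square fails (1.3, 3.2).
3. Suppose some forcing, not necessarily c.c.c., proper or definable, keeps the intersection of a family of Borel sets empty while adding long enough chains of new reals. Then the iteration can keep it empty and still add a real at every step. The converse also holds (2.1). In particular this gives the omitting types theorem for random forcing.

A correction is needed. The Crucial Claim 1.8 of [Sh669], as stated in the arXiv version of March 2003, is false (3.1). We add a demand on the iterands, clause 1.7(B). It is the local analogue of strong preservation of generics in [KS].

One would like to drop the combinatorial hypothesis altogether and to iterate for arbitrary lengths. Both extensions are false, already for random reals. Failure of the theorem under $\diamondsuit$, for the oracle's own filter, is equiconsistent with a Mahlo cardinal (3.2). If $2^{\aleph_1}<2^{\aleph_2}$, our hypotheses give an iteration of length $\omega_2+\omega$ with no admissible limit (3.3).

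The framework is used as a game. At stage $k$ the *forcer* takes a fresh set $S_k\subseteq\omega_1$, makes commitments on it to protect what he has achieved, and chooses the next iterand. The *bookkeeper* supplies the limits.

The closest later work is [Sh895]. It replaces $\aleph_1,\aleph_2$ by $\lambda,\lambda^+$ for absolutely c.c.c. forcing, and asks about going beyond $\lambda^+$. Sealing predense sets with $\diamondsuit$ and preparing in advance for limits of cofinality $\omega_1$ are Jensen's ideas [DJ], as is the perfect set construction in 1.12 [J1]. C.c.c. parts of countable support limits are also used in [GKSW]. The principle $\boxtimes_{\mathcal D}$ is a variant of Yoshinobu's setwise climbability property [Y]. A different $\omega$-chain with no limit preserving a given non-null set appears in [KS]. The first half of 3.4 is essentially a lemma of Brendle [Br, §1].

## §1 The iteration theorem

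**1.1 Hypothesis.** $\bar M=\langle M_\alpha:\alpha\in S\rangle$ is an *oracle*, that is:

(a) $S$ is a set of countable limit ordinals;

(b) $M_\alpha$ is a countable transitive model of enough of ZFC in which $\alpha$ is countable;

(c) $I_Y=\{\alpha\in S:Y\cap\alpha\in M_\alpha\}$ is stationary for each $Y\subseteq\omega_1$.

Oracles exist iff $\diamondsuit$ holds. The sets $I_Y$ and the clubs generate a normal filter $\mathcal D_{\bar M}$ [Shf, IV]. We fix a proper normal filter $\mathcal D\supseteq\mathcal D_{\bar M}$. "Almost all" and "positive" refer to $\mathcal D$.

**1.2 Definition/Notation.** 1) Smaller conditions are stronger. An *algebra* is a complete c.c.c. Boolean algebra of size $\le\aleph_1$. We write $\lessdot$ for complete subforcing and $\pi$ for the associated projection.

2) Each structure $\mathfrak A$ of size $\le\aleph_1$ comes with an injection into $\omega_1$. Its *trace* $\mathfrak A|\alpha$ is the part mapped into $\alpha$. When speaking of $M_\alpha$ we identify the trace with its image. For almost all $\alpha$ it is an elementary substructure and belongs to $M_\alpha$. Another injection gives, for almost all $\alpha$, the same trace, and the map between the two images lies in $M_\alpha$. In particular, for $j<\omega_2$ the sets $j|\alpha$ form a continuous chain of countable sets with union $j$.

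3) A forcing $P$ of size $\le\aleph_1$ is *oracle-c.c.* if, for almost all $\alpha$, it forces that $G\cap(P|\alpha)$ is generic over $M_\alpha$. Then $P$ is c.c.c., since a maximal antichain equals one of its traces. Its completion is an algebra, in whose trace $P|\alpha$ is dense for almost all $\alpha$.

4) For a countable transitive model $M$ and a forcing $A\in M$, let $\operatorname{Gen}(A)$ be the Polish space of $M$-generic filters, with basic clopen sets $[a]=\{g:a\in g\}$. We identify $A$ with its completion in $M$. We often use the following standard fact.

$(*)$ If $A\lessdot A'$ in $M$, then restriction maps $[a']\subseteq\operatorname{Gen}(A')$ onto $[\pi a']\subseteq\operatorname{Gen}(A)$.

**1.3 Definition.** $\boxtimes_{\mathcal D}$ says that there are countable cofinal sets $a_i\subseteq i$, for $i<\omega_2$ of cofinality $\omega$, such that for each $j<\omega_2$ of cofinality $\omega_1$,
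$$j|\alpha=a_{\sup(j|\alpha)}\quad\text{for almost all }\alpha .$$

**1.4 Fact.** 1) $\square_{\omega_1}$ implies $\boxtimes_{\mathcal D}$.

2) There are $\aleph_2$ positive sets with pairwise countable intersections.

*Proof.* 1) Take a square sequence $\langle C_i\rangle$ and surjections $e_l:\omega_1\to l+1$ with $e_l(0)=l$. Put $a_i=\bigcup_{l\in C_i}e_l[\operatorname{otp}C_i]$. Along the limit points of $C_j$ these sets increase continuously to $j$.

2) Enumerate $M_\alpha=\{z_{\alpha,n}:n<\omega\}$. For each $Y\subseteq\omega_1$, some set $\{\alpha:Y\cap\alpha=z_{\alpha,n}\}$ is positive. Take $\aleph_2$ sets $Y$ with the same $n$. ∎

**1.5 Definition.** Let $M$ be a countable transitive model.

1) A *tower of height $\gamma$* is a $\lessdot$-increasing sequence $\bar A=\langle A_\xi:\xi\le\gamma\rangle\in M$ of forcings, with $A_0$ trivial and with $\gamma$ and $A_\gamma$ countable in $M$. Write $\bar A^\xi=\langle A_\zeta:\zeta\le\xi\rangle$. An *equivalence* of towers is an isomorphism in $M$ between their sequences of completions.

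2) A *commitment over $M$* assigns to each tower a nonempty set $X_{\bar A}\subseteq\operatorname{Gen}(A_\gamma)$, with a Polish topology refining the inherited one, such that:

(a) equivalences induce homeomorphisms;

(b) restriction is a continuous open map $X_{\bar A}\to X_{\bar A^\xi}$, and it maps $X_{\bar A}\cap[a]$ onto $X_{\bar A^\xi}\cap[\pi a]$ for each $a\in A_\gamma$.

3) The commitment is *perfect* if, whenever $\gamma=\xi+1$, $g\in X_{\bar A^\xi}$ and $A_\gamma/g$ is atomless, the fibre of $X_{\bar A}$ over $g$ has no isolated points.

These spaces are reinterpreted in forcing extensions. The listed properties persist by Shoenfield absoluteness.

**1.6 Examples.** 1) $X_{\bar A}=\operatorname{Gen}(A_\gamma)$ is a perfect commitment. It corresponds to the classical oracle c.c.c.

2) *The commitments of* [Sh669]. Let $\mathbb Q$ be a definition in $M$ of a forcing with a generic real $\dot\eta$. Assume that in forcing extensions of $M$ it stays c.c.c., and that order, incompatibility and predensity of countable sets are preserved. Let $\nu$ be generic over $M$, and put
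$$X_{\bar A}=\{g\in\operatorname{Gen}(A_\gamma):\nu\text{ is generic over }M[g]\}.$$
The basic sets are $\{g:a\in g,\ \nu\in\dot q[g]\}$, where $\dot q\in M$ names a Borel set. This is a perfect commitment.

[Why? Let $A^+$ be the complete subalgebra of $A*\mathbb Q$ generated by $A$ and $\dot\eta$. Then $X_{\bar A}$ is the closed subspace of $\operatorname{Gen}(A_\gamma^+)$ on which $\dot\eta=\nu$. If $A\lessdot A'$, then $A^+\lessdot A'^+$, and $a'\in A'$ still projects to $\pi a'$. So $(*)$ gives 1.5(2)(b).

An isolated point $g'$ of the fibre over $g$ lies in $M[g][\nu]$. If the quotient is atomless, some Cohen real $c\in M[g']$ over $M[g]$ therefore equals $f(\nu)$ for a Borel $f\in M[g]$. So some Cohen condition forces that $f^{-1}(\dot c)$ is $\mathbb Q$-positive. Adding $\aleph_1$ Cohen reals through this condition to $M[g]$ contradicts the c.c.c. of $\mathbb Q$.]

3) Let each $c_n$ be Cohen over $M[c_0,\dots,c_{n-1}]$. Let $X_{\bar A}$ be the discrete space of generic filters lying in some $M[c_0,\dots,c_n]$. This commitment forbids new reals, as in Jensen's iterations of Suslin trees.

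**1.7 Definition.** 1) An *iteration* of length $\theta$ consists of $\lessdot$-increasing oracle-c.c. algebras $B_i$ $(i<\theta)$, with $B_0$ trivial, and the following for $k+1<\theta$:

(a) a set $S_k\subseteq S$, where $S_0=S$ and the other $S_k$ are pairwise disjoint modulo $\mathcal D$;

(b) $B_k$-names $\dot X^k_\alpha$ $(\alpha\in S_k)$, almost all of which name commitments over $M_\alpha[g_k]$.

Here $G_k$ is the generic filter of $B_k$, and $g_k=G_k\cap(B_k|\alpha)$.

2) For $j>0$ let $k(j,\alpha)$ be the largest $k\in j|\alpha$ with $\alpha\in S_k$. For almost all $\alpha$ there are at most two candidates. Given $k=k(j,\alpha)$ and $l\in[k,j]|\alpha$, let $X_l$ be the space that $\dot X^k_\alpha$ assigns to the tower
$$\big\langle (B_m|\alpha)/g_k:\ m\in[k,l]|\alpha\big\rangle .$$
We regard its points as $M_\alpha$-generic filters on $B_l|\alpha$ extending $g_k$.

3) The iteration is *faithful* if, for each $0<j<\theta$ and almost all $\alpha$:

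(A) $B_j$ forces $g_j\in X_j$;

(B) for each $i\in j|\alpha$ with $i\ge k(j,\alpha)$, $B_i$ forces: if an open $U\subseteq X_j$ has a member extending $g_i$, then some condition of $B_j/G_i$ forces $g_j\in U$.

Clause (B) is transitive, because restrictions are open maps.

4) The *iteration game* builds a faithful iteration. Given $B_i$, the forcer chooses $S_i$, $\langle\dot X^i_\alpha\rangle$ and $B_{i+1}$. At limit $i$ the bookkeeper chooses $B_i$. She wins if she can move at every limit $i<\omega_2$.

**1.8 Definition/Notation.** Fix an iteration of limit length. By renaming, assume $B_l\subseteq(l+1)\times\omega_1$.

1) Let $x$ be a countable set of indices without a last element, let $\alpha\in S$, and put $A_l=B_l\cap(x\times\alpha)$ for $l\in x$. The pair $(x,\alpha)$ is *suitable* if:

(a) the $A_l$ are subalgebras, closed under the projections to the earlier $B_m$, $m\in x$;

(b) the image of this system under the collapse of $x$ is a countable member of $M_\alpha$, and each $g_l=G_l\cap A_l$ is forced to be generic over $M_\alpha$;

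(c) there is a largest $k\in x$ with $\alpha\in S_k$, and $\dot X^k_\alpha$ names a commitment over $M_\alpha[g_k]$;

(d) clauses (A) and (B) hold for all indices in $x\setminus k$, with the $A_l$ as traces.

If the iteration is faithful of limit length $j<\omega_2$, then by normality $(j|\alpha,\alpha)$ is suitable for almost all $\alpha$.

2) Fix indices $i_0<i_1<\cdots$. A *thread* is a sequence $p$ with $0\ne p_n\in B_{i_n}$ and $\pi(p_{n+1})=p_n$. Threads are ordered coordinatewise. For $0\ne b\le p_n$ in $B_{i_n}$, let $p\wedge b$ be the thread whose $m$-th term is $p_m\wedge b$ for $m\ge n$. For a set $\Lambda\ni1$ of threads, let $\operatorname{cl}\Lambda$ consist of all $p\wedge b$ with $p\in\Lambda$.

Then $B_{i_n}\lessdot\operatorname{cl}\Lambda$, with projection $p\mapsto p_n$. A generic filter $G$ on $\operatorname{cl}\Lambda$ satisfies
$$p\in G\iff p_n\in G\text{ for all }n.\tag{$\dagger$}$$
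[Why? If $r\not\le p$, then some $r_n-p_n$ is nonzero, and $r\wedge(r_n-p_n)$ forces $p_n\notin G$.]

If the terms of the threads in $\Lambda$ lie in the $A_{i_n}$, we define $\operatorname{cl}_A\Lambda$ using only $b\in A_{i_n}$. The same remarks apply to it.

We first deal with a single $\alpha$.

**1.9 Claim.** *Assume that $(x,\alpha)$ is suitable, with $k$ as in 1.8, and that $\langle i_n\rangle$ is a cofinal sequence in $x$. Let $P=\operatorname{cl}_A\Lambda$. Assume that $P$, with the maps $p\mapsto p_n$, has a countable copy in $M_\alpha$ extending the collapsed system. Let $X$ be the space that $\dot X^k_\alpha$ assigns to $\langle A_l/g_k:l\in x\setminus k\rangle$ followed by $P/g_k$.*

*Then there is a countable set $\Gamma$ of threads such that, when forcing with $\operatorname{cl}\Lambda'$ for any $\Lambda'\supseteq\Lambda\cup\Gamma$:*

(a) *each $q\in\Gamma$ forces $G\cap P\in X$;*

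(b) *for $i_n\ge k$, $B_{i_n}$ forces: if an open $U\subseteq X$ has a member extending $g_{i_n}$, then some $q\in\Gamma$ with $q_n\in G_{i_n}$ forces $G\cap P\in U$ in the quotient.*

*Moreover,*

(c) *$\Gamma$ is predense in $\operatorname{cl}(\Lambda\cup\Gamma)$.*

*Proof.* Fix $B_k$-names for a complete metric on $X$ and for an enumerated base. Let $\rho_m:X\to X_{i_m}$ be restriction. Consider $n$ with $i_n\ge k$, and a term $\dot U_n$ of the enumeration, such that
$$q_n=[\![\,g_{i_n}\in\rho_n[\dot U_n]\,]\!]\ne0 .$$
For $m\ge n$ we define $q_m\in B_{i_m}$ and a $B_{i_m}$-name $\dot U_m$ such that $q_m\Vdash g_{i_m}\in\rho_m[\dot U_m]$.

Given these, choose a $B_{i_m}$-name $\dot U_{m+1}$ for a basic open set such that $q_m$ forces
$$\overline{\dot U_{m+1}}\subseteq\dot U_m,\qquad\operatorname{diam}\dot U_{m+1}<2^{-m},\qquad g_{i_m}\in\rho_m[\dot U_{m+1}].$$
Put
$$q_{m+1}=q_m\wedge[\![\,g_{i_{m+1}}\in\rho_{m+1}[\dot U_{m+1}]\,]\!].$$
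Below $q_m$, the set $\rho_{m+1}[\dot U_{m+1}]$ is open and has a member extending $g_{i_m}$. So (B) gives $\pi(q_{m+1})=q_m$. Thus the $q_m$ determine a thread $q$. Let $\Gamma$ consist of these countably many threads.

Suppose $q\in G$. In $V[G]$ the sets $U_m$ have a single common point $h\in X$. For $n\le l\le m$, the set $U_m$ has a member extending $g_{i_l}$. By continuity of $\rho_l$, the filter $h$ extends $g_{i_l}$. Applying $(\dagger)$ to $h$ and to $G$ gives $G\cap P=h\in U_n$. This proves (a) and (b).

For (c), consider $p\wedge b$ with $p\in\Lambda$. We may assume $b\in B_{i_n}$, $b\le p_n$ and $i_n\ge k$. By (A) and 1.5(2)(b), $b$ forces that $X\cap[p]$ has a member extending $g_{i_n}$. By (b), there are $q\in\Gamma$ and a nonzero $b'\le b\wedge q_n$ such that $q\wedge b'$ forces $p\in G$. Hence $q$ is compatible with $p\wedge b$. ∎

**1.10 Crucial Claim.** *Consider a faithful iteration of length $i<\omega_2$, where $\operatorname{cf}i=\omega$. Let $a\subseteq i$ be countable and cofinal, and let $\delta<\omega_1$. Then some $B_i$ continues the iteration faithfully.*

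*If $(a,\delta)$ is suitable, we can also demand that $B_i$ satisfies (A) and (B) for this pair, with $\bigcup_{l\in a}B_l\cap(a\times\delta)$ as the last term of the tower.*

*Proof.* Choose a cofinal sequence $\langle i_n\rangle$ in $a$. If $(a,\delta)$ is suitable, choose it with its collapse in $M_\delta$, and let $\Gamma_0$ be given by 1.9 for $\Lambda=\{1\}$. Otherwise let $\Gamma_0=\emptyset$.

We define countable sets $\Gamma_\alpha$ of threads for $0<\alpha<\omega_1$. Put $\Lambda_\alpha=\{1\}\cup\bigcup_{\beta<\alpha}\Gamma_\beta$. If $p$ is the $s$-th member of $\Gamma_\beta$, code $p\wedge b$ by $(\beta,s,b)$. Call $\alpha$ *active* if:

(i) $(i|\alpha,\alpha)$, $\langle i_n\rangle$ and $P_\alpha=\operatorname{cl}_A\Lambda_\alpha$ satisfy the assumptions of 1.9, with the copy given by these codes;

(ii) each nonempty $\Gamma_\beta$, $\beta<\alpha$, belongs to $M_\alpha$ and is predense in $P_\alpha$.

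For active $\alpha$ take $\Gamma_\alpha$ from 1.9. Otherwise let $\Gamma_\alpha=\emptyset$. Put $P^*=\operatorname{cl}\Lambda_{\omega_1}$.

*Fact A.* Each nonempty $\Gamma_\beta$ is predense in $P^*$.

[Why? We show that it is predense in $\operatorname{cl}\Lambda_\alpha$ by induction on $\alpha>\beta$. For $\alpha=\beta+1$ use 1.9(c). Limit steps are immediate. At an active $\alpha>\beta$, each new condition lies below a member of $\Gamma_\alpha$. By 1.9(a) it forces that $G\cap P_\alpha$ is generic over $M_\alpha$. By (ii) it therefore forces that $G$ meets $\Gamma_\beta$.]

*Fact B.* Almost all $\alpha$ are active and satisfy $P_\alpha=P^*|\alpha$.

[Why? Apply 1.2(2) to the structure consisting of the algebras, $P^*$, the maps $p\mapsto p_n$ and the sets $\Gamma_\beta$. Clause (ii) follows from Fact A by elementarity.]

By Fact A and 1.9(a), $P^*$ satisfies (A) at every active $\alpha$. In particular it is oracle-c.c. Clause 1.9(b) gives (B) for the indices $i_n$, and transitivity gives it for the other indices. Let $B_i$ be the completion of $P^*$. The same argument applied to $\Gamma_0$ proves the last assertion. ∎

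**1.11 Theorem.** *If $\boxtimes_{\mathcal D}$ holds, the bookkeeper has a winning strategy.*

*Proof.* At $i$ of cofinality $\omega$ she applies 1.10 to the pair $(a_i,\sup(a_i\cap\omega_1))$. At $j$ of cofinality $\omega_1$ she plays $B_j=\bigcup_{l<j}B_l$. We check that this move is legal.

For almost all $\alpha$, writing $x=j|\alpha$ and $i=\sup x<j$, we have $x=a_i$ and $x\cap\omega_1=\alpha$, the pair $(x,\alpha)$ is suitable, and
$$B_j|\alpha=\bigcup_{l\in x}B_l\cap(x\times\alpha).$$
So at stage $i$ she secured (A) and (B), inside $B_i$, for exactly this trace. They hold in $B_j$ because $B_i\lessdot B_j$. Thus $B_j$ is oracle-c.c., hence c.c.c., hence complete. ∎

**1.12 Claim** (successor steps). *Consider a faithful iteration ending with $B_i$, and any legal choice of $S_i$ and $\langle\dot X^i_\alpha\rangle$.*

1) *The forcer can continue with a Suslin tree.*

2) *If all commitments made so far are perfect, he can continue with a forcing that adds a new real.*

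*Proof.* We build a $B_i$-name for $Q=\bigcup_{\alpha<\omega_1}Q_\alpha$, a continuous union of countable atomless forcings. Call $\alpha$ *active* if the faithfulness clauses so far hold at $\alpha$, and the construction below $\alpha$ is given by a $B_i|\alpha$-name in $M_\alpha$. As in Fact B, almost all $\alpha$ will be active.

For active $\alpha$, extend the tower of the commitment with index $k(i+1,\alpha)$ by $(B_i|\alpha)*\dot Q_\alpha$. In $V[G_i]$ let $F_\alpha$ be the fibre of the resulting space over $g_i$. It is a Polish space of $M_\alpha[g_i]$-generic filters on $Q_\alpha$, and each member of $Q_\alpha$ lies in one of them. It suffices to arrange that $Q$ forces the restriction of its generic filter to $Q_\alpha$ into $F_\alpha$, and can force it into any nonempty open subset of $F_\alpha$.

1) Let $Q_\alpha$ be the first $\alpha$ levels of a normal tree. At active $\alpha$, let level $\alpha$ extend the branches in an arbitrary countable dense subset of $F_\alpha$. At other levels continue in any way.

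2) Conditions are perfect subsets of $2^\omega$, ordered by inclusion. We start with the nonempty clopen sets, and always close under nonempty intersections with clopen sets. A generic filter $h$ on such a family determines a real $y_h$, and $h=\{K:y_h\in K\}$. Indeed, every condition either lies inside $K$ or has a clopen piece disjoint from $K$. So $h\mapsto y_h$ is continuous and one-to-one.

At active $\alpha$, choose a Cantor set in each nonempty basic open subset of $F_\alpha$. Add the family $\Gamma_\alpha$ of their images under $h\mapsto y_h$. At other $\alpha$ add nothing.

Each member of $Q_\alpha$ includes a member of $\Gamma_\alpha$, so $\Gamma_\alpha$ is predense in $Q_{\alpha+1}$. It stays predense. Indeed, a condition added at a later active stage is covered by $\bigcup\Gamma_\alpha$, by genericity. By Baire's theorem it then has a clopen piece inside a member of $\Gamma_\alpha$. So the generic real of $Q$, which is new, lies in a member of $\Gamma_\alpha$, and it can be forced into any given member. ∎

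**1.13 Conclusion.** *Assume $\boxtimes_{\mathcal D}$, and let $B$ be the union of a play won by the bookkeeper.*

(a) *$B$ is c.c.c. and has size at most $\aleph_2$.*

(b) *Let $\dot y$ name a real, and let $k>0$. For almost all $\alpha\in S_k$, it is forced that $\dot y\in M_\alpha[g]$ for some point $g$ of a space of $\dot X^k_\alpha$. The same holds for $k=0$ if the other $S_k$ are empty.*

(c) *If all commitments are perfect, the forcer can arrange $2^{\aleph_0}=\aleph_2$.*

*Proof.* Any $\aleph_1$ members of $B$ lie in one $B_j$. A $B_j$-name for a real is a $B_j|\alpha$-name in $M_\alpha$ for almost all $\alpha$. Now use (A) and 1.12(2). ∎

For example, let $Z\in V^{B_k}$ be non-null. Take $S_k$ positive, and use 1.6(2) with $\nu_\alpha\in Z$ random over $M_\alpha[g_k]$. By (b), $Z$ stays non-null. This is the use of commitments made in [Sh669].

## §2 Omitting types

Let $\mathcal Z$ be a family of Borel sets of reals. A forcing *omits* $\mathcal Z$ if it forces that the reinterpreted sets have empty intersection. A commitment over $M$ *omits* $\mathcal Z$ if, in every extension, no real of any $M[g]$ with $g\in X_{\bar A}$ lies in that intersection. A *$\gamma$-chain* is a sequence $\bar r=\langle r_\xi:\xi<\gamma\rangle$ in $2^\omega$ with $r_\xi\notin V[\bar r\restriction\xi]$ for all $\xi$.

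**2.1 Theorem.** *Under $\boxtimes_{\mathcal D}$ the following are equivalent.*

(a) *For each $\gamma<\omega_1$, some forcing omits $\mathcal Z$ and adds a $\gamma$-chain.*

(b) *Over each countable transitive model $M$ there is a perfect commitment omitting $\mathcal Z$.*

(c) *Some c.c.c. forcing of size $\aleph_2$ omits $\mathcal Z$ and adds an $\omega_2$-chain.*

*The implication (a)⇒(b) holds in ZFC.*

*Proof.* (c)⇒(a) is trivial. For (b)⇒(c), make the commitments from (b) at stage $0$, use 1.12(2) at every step, and apply 1.13.

For (a)⇒(b), let $\mathbb R$ witness (a) for $M\cap\mathrm{Ord}$, with chain $\bar r$. Fix an enumeration of $M$. In $V^{\mathbb R}$ we define, for each tower $\bar A$ of height $\gamma$, an enumerated countable set $\Phi_{\bar A}\subseteq\operatorname{Gen}(A_\gamma)$. The recursion is on $\gamma$ and always makes the first available choice, so $\Phi_{\bar A}\in V[\bar r\restriction\gamma]$. We demand:

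$(\alpha)$ equivalences preserve these sets;

$(\beta)$ restriction maps $\Phi_{\bar A}\cap[a]$ onto $\Phi_{\bar A^\xi}\cap[\pi a]$;

$(\gamma)$ if $\gamma=\xi+1$, $g'\in\Phi_{\bar A}$ and $A_\gamma/(g'\cap A_\xi)$ is atomless, then $r_\xi\in V[g',\bar r\restriction\xi]$.

*Case 1: $\gamma=0$.* Take the unique filter.

*Case 2: $\gamma=\xi+1$.* For $g\in\Phi_{\bar A^\xi}$ and $a\in A_\gamma/g$, choose $a_s\le a$ in $A_\gamma/g$ for $s\in2^{<\omega}$. They should decrease along branches, with $a_s$ in the first $|s|$ dense open subsets of $A_\gamma$ from $M$. If $A_\gamma/g$ is atomless, also make $a_{s0}$ and $a_{s1}$ incompatible. Put the filter generated by $\{a_{r_\xi\restriction n}:n<\omega\}$ into $\Phi_{\bar A}$. It is generic and extends $g$.

*Case 3: $\gamma$ is a limit.* Fix $\xi_n\nearrow\gamma$, and let $\pi_n$ project to $A_{\xi_n}$. Start with any $n$, any $g_n\in\Phi_{\bar A^{\xi_n}}$, and any $a_n\in A_\gamma$ with $\pi_na_n\in g_n$. Given $a_m$ and $g_m$, choose $a_{m+1}\le a_m$ in the first $m$ dense open sets, with $\pi_ma_{m+1}\in g_m$. By $(\beta)$ choose $g_{m+1}\in\Phi_{\bar A^{\xi_{m+1}}}$ extending $g_m$ and containing $\pi_{m+1}a_{m+1}$. The $a_m$ generate a generic filter extending every $g_m$. Put it into $\Phi_{\bar A}$.

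In each case, finish by closing under the countably many equivalences between towers of height $\gamma$. This gives $(\alpha)$ and preserves $(\beta)$ and $(\gamma)$.

Now consider the forcing that chooses $l<\omega$ and then forces with $\mathbb R$. Let $\dot g$ name the $l$-th member of $\Phi_{\bar A}$. Let $C_{\bar A}$ be the complete Boolean algebra generated by the values $[\![a\in\dot g]\!]$. An infinitary Boolean combination of these generators is nonzero iff, in some $\mathbb R$-extension, some member of $\Phi_{\bar A}$ satisfies it. So by $(\alpha)$, equivalences induce isomorphisms of these algebras. By $(\beta)$, we have $C_{\bar A^\xi}\lessdot C_{\bar A}$ naturally, and $[\![a\in\dot g]\!]$ projects to $[\![\pi a\in\dot g]\!]$.

Let $N$ be the transitive collapse of a countable elementary submodel of a large rank containing all these objects. An $N$-generic filter on $C_{\bar A}^N$ is determined by the value it gives to $\dot g$. Let $X_{\bar A}$ be the set of these values, with the topology of the space of $N$-generic filters. By $(*)$ this is a commitment.

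Each $g\in X_{\bar A}$ belongs to $\Phi_{\bar A}$ as computed in some $\mathbb R^N$-generic extension $N[H]$. So each real of $M[g]\subseteq N[H]$ avoids a member of $\mathcal Z$.

Finally, suppose that $g'$ is isolated in the fibre over $g$ and that the quotient $A_{\xi+1}/g$ is atomless. Then $g'$ is given by an atom of the quotient of $C^N_{\bar A}$, so $g'\in N[g]$. Choose $H$ as above for $g'$. By $(\gamma)$ we get $r_\xi\in N[g,\bar r\restriction\xi]=N[\bar r\restriction\xi]$, a contradiction. ∎

**2.2 Remark.** The forcer can apply (a)⇒(b) in $V^{B_k}$, using a positive $S_k$. By 1.4(2) he can therefore omit a new family at each of the $\omega_2$ stages. A single random real adds $\gamma$-chains for all countable $\gamma$, so every family omitted by random forcing qualifies. So does every family omitted by an $\omega_1$-iteration of Sacks, Miller or Laver forcing.

## §3 Limits of the method

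Let $\nu_\alpha\in2^\omega$ be random over $M_\alpha$ for $\alpha\in S$. An algebra *keeps $\bar\nu$ random* if it is oracle-c.c. and, for almost all $\alpha$, forces that $\nu_\alpha$ is random over $M_\alpha[G|\alpha]$. This is the requirement of [Sh669] for random commitments. A larger complete Boolean algebra keeps $\bar\nu$ random if each of its subsets of size $\aleph_1$ lies in such a complete subalgebra.

Let $\mathbb C=2^{<\omega}$, and let $I_m$ be consecutive intervals of integers with $|I_m|=m$. When a sequence of normal trees $\langle T_n|\alpha\rangle$ lies in $M_\alpha$, we fix in $M_\alpha$ a sequence of isomorphisms of their completions with that of $\mathbb C$. We then identify generic branches with Cohen reals.

First, clause (B) cannot be dropped.

**3.1 Claim.** *There are Suslin trees $T_n$ such that each $T_0\times\dots\times T_n$ keeps $\bar\nu$ random, but no upper bound of this chain does.*

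*Proof.* Build the trees together. If $\langle T_n|\alpha\rangle\in M_\alpha$, choose the nodes of level $\alpha$ one at a time, so that every earlier node is extended and:

(a) the nodes chosen so far are mutually Cohen over $M_\alpha$, and $\nu_\alpha$ is random over the resulting extension;

(b) each node chosen for $T_n$ agrees with $\nu_\alpha$ on some $I_m$ with $m>n$.

Clause (b) only requires lengthening a finite Cohen condition. Then (a) is possible by 1.6(2). By (a), the finite products keep $\bar\nu$ random.

In an upper bound of size $\aleph_1$, for almost all $\alpha$, the sequence $\langle t_n\rangle$ of generic nodes at level $\alpha$ lies in $M_\alpha[G|\alpha]$. By (b), $\nu_\alpha$ belongs to the null set
$$\bigcap_n\bigcup_{m>n}\{y:y\restriction I_m=t_n\restriction I_m\},$$
which is coded in that model. ∎

Next we examine the combinatorial hypothesis.

**3.2 Theorem.** *Let $\kappa$ be Mahlo, let $W$ be an extension of $V$ by $\operatorname{Col}(\omega_1,{<}\kappa)$, and let $\bar M$ be any oracle of $W$. Then the following hold in $W$.*

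1) *Let $\mathcal D=\mathcal D_{\bar M}$. If $\langle B_i:i<\omega_2\rangle$ is a $\lessdot$-increasing chain of oracle-c.c. algebras whose successor quotients are forced to be atomless, then its union adds a Cohen real. In particular, the forcer wins the iteration game.*

2) *$\boxtimes_{\mathcal D}$ holds for some proper normal $\mathcal D\supseteq\mathcal D_{\bar M}$, although $\square_{\omega_1}$ fails.*

*Proof.* 1) Choose $b_i\in B_{i+1}$ such that both $b_i$ and its complement project to $1$ in $B_i$. For $i$ of cofinality $\omega$, fix in $V$ an increasing cofinal $\eta_i:\omega\to i$. Let $\dot c_i(n)=1$ iff $b_{\eta_i(n)}\in G$.

Suppose no $\dot c_i$ is forced to be Cohen. Choose a dense $D_i\subseteq\mathbb C$ such that some condition forces $\dot c_i$ to have no initial segment in $D_i$. By the $\kappa$-c.c. and Mahloness, there is an inaccessible $j<\kappa$ such that $\bar M$ and $\langle D_i:i<j\rangle$ lie in the extension $W_j$ by $\operatorname{Col}(\omega_1,{<}j)$. In $W$ fix a bijection $e:\omega_1\to j$.

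$(\otimes)$ For a positive set of $\alpha$, with $i=\sup e[\alpha]$, we have $\operatorname{ran}\eta_i\subseteq e[\alpha]$ and $e^{-1}\circ\eta_i,\ D_i\in M_\alpha$.

[Why? Work in $W_j$, where $j=\omega_2$ and $\bar M$ is an oracle. Let $p$ be a condition in the remaining $\sigma$-closed forcing. Let $\dot Y$ name a subset of $\omega_1$ and $\dot C$ a club. Take $\mathcal N\prec H(\chi)$ of size $\aleph_1$, containing these objects and $\dot e$, such that $i=\mathcal N\cap j$ is an ordinal of cofinality $\omega$.

Choose $\alpha$ with $D_i\in M_\alpha$ such that the trace $N$ of $(\mathcal N,\in,\eta_i)$ is elementary and has its copy in $M_\alpha$. We may demand that $N\cap\omega_1=\alpha$, and that $N$ contains the parameters and the values of $\eta_i$. Using the copy, build in $M_\alpha$ a decreasing $N$-generic sequence below $p$. A lower bound forces $\alpha\in\dot C\cap I_{\dot Y}$, $\dot e[\alpha]=N\cap j$ and $\dot e^{-1}\circ\eta_i\in M_\alpha$.]

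Let $B'=\bigcup_{l<j}B_l$. Since $\operatorname{cf}j=\omega_1$, it is a complete subalgebra of $B_j$, hence oracle-c.c. Take $\alpha$ and $i$ from $(\otimes)$ such that the trace of the generic filter of $B'$ is forced to be $M_\alpha$-generic. We may also demand that $B'|\alpha\subseteq\bigcup_{l\in e[\alpha]}B_l$, and that $\langle b_{e(\beta)}:\beta<\alpha\rangle$ is a sequence in $B'|\alpha$ belonging to $M_\alpha$.

A condition of $B'|\alpha$ lies in some $B_{\eta_i(n)}$. Extend it there to decide $\dot c_i\restriction n$. By the choice of the $b_l$, any finite continuation can then be forced within $B'|\alpha$. So the conditions that decide an initial segment of $\dot c_i$ belonging to $D_i$ form a dense subset of $B'|\alpha$. This set lies in $M_\alpha$, so the generic filter meets it. This contradicts the choice of $D_i$.

The forcer now wins by committing to random reals and playing Suslin trees. A completed play would add a Cohen real, which makes the reals of $W$ null, contrary to 1.13(b).

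2) Square fails by part 1), 1.4 and 1.11. Let $\mathbb P$ consist of the countable partial functions that assign to ordinals $i<\kappa$ of cofinality $\omega$ countable cofinal subsets of $i$. It is a countable support product of $\kappa$ antichains of size $<\kappa$, so every tail of the Levy collapse absorbs it. Hence $W=W'[\langle a_i\rangle]$, where $\bar M\in W'$, $\kappa=\omega_2^{W'}$, and $\langle a_i\rangle$ is $\mathbb P$-generic over $W'$.

Fix traces in $W'$. For $\theta<\kappa$ put
$$E_\theta=\{\alpha:\ j|\alpha=a_{\sup(j|\alpha)}\text{ for all }j\in\theta|\alpha\text{ of cofinality }\omega_1\}.$$
These sets decrease modulo clubs, so together with $\mathcal D_{\bar M}$ they generate a normal filter. We must show that it is proper.

Given $p,\dot Y,\dot C,\theta$ in $W'$, take as above a countable $N$ containing them and the traces, with a copy in $M_\alpha$ for $\alpha=N\cap\omega_1$. Let $q$ be the union of an $N$-generic sequence below $p$ built in $M_\alpha$. Then $\operatorname{dom}q\subseteq N$. The ordinals $\sup(N\cap j)$, for $j\in N\cap\kappa$ of cofinality $\omega_1$, are distinct and lie outside $N$. Extend $q$ by $\sup(N\cap j)\mapsto N\cap j$. The result forces $\alpha\in\dot C\cap I_{\dot Y}\cap E_\theta$. ∎

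Note that $\diamondsuit$ holds in $W$. Conversely, if the bookkeeper has no winning strategy for some oracle, then $\square_{\omega_1}$ fails, so $\omega_2$ is Mahlo in $L$ [J2]. This gives the equiconsistency stated in §0.

Lastly we consider longer iterations.

**3.3 Theorem.** *Assume $\boxtimes_{\mathcal D}$ and $2^{\aleph_1}<2^{\aleph_2}$. There are an iteration $\langle B_i:i<\omega_2\rangle$ of Suslin trees and further Suslin trees $T_n$ with the following properties, where $B_{i,n}$ is the completion of $B_i\times\prod_{m<n}T_m$.*

(a) *Each $B_{i,n}$ keeps $\bar\nu$ random. For $i\le j$ and $n\le m$, the pair $B_{i,n}\lessdot B_{j,m}$ satisfies (B) for the random commitment at almost all $\alpha$.*

(b) *No upper bound of this system, of any size, keeps $\bar\nu$ random.*

So the iteration that runs through the $B_i$, takes their union, and then forces with $T_0,T_1,\dots$ cannot be continued at $\omega_2+\omega$.

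We need two local claims. Fix $\alpha$ and $\nu=\nu_\alpha$. A model is *good* if it extends $M_\alpha$ by a forcing countable in $M_\alpha$, and $\nu$ is random over it. For good $M$ and $A$ countable in $M$, let $R(M,A)$ be the space of 1.6(2) for $\nu$. Reals $x,t$ *clash above $n$* if $x+t \pmod 2$ agrees with $\nu$ on some $I_m$ with $m>n$.

**3.4 Claim.** *Let $M\subseteq M[h]$ be good, with $h$ generic for a forcing $C$ countable in $M$. Then $R(M[h],A)$ meets every nonempty open $U\subseteq R(M,A)$. If $A=C=\mathbb C$, the point can be chosen to clash with $h$ above any given $n$.*

*Proof.* We may assume $U=\{g:a\in g,\ \nu\in\dot q[g]\}$. Fix $g_0\in U$. Let $\mathbb B$ be random forcing and $\lambda$ Lebesgue measure. In $(C\times A)*\mathbb B$, let $w$ be the Boolean value of "$a\in\dot g$ and the random real lies in $\dot q[\dot g]$". For the second assertion, include the clash in this statement.

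By $(*)$, it suffices that the projection of $w$ to $C*\mathbb B$ lies in the filter given by $(h,\nu)$. Otherwise some $(c,\dot r)$ in this filter is incompatible with $w$.

Now $\nu$ is a density point of $\dot q[g_0]$ and of $\dot r[h]$. So there are $\sigma\subset\nu$, $a'\le a$ and $c'\le c$ forcing that $\dot q$ and $\dot r$, respectively, have relative measure $>1/2$ in $[\sigma]$. Then $(c',a')$ forces $\lambda(\dot q\cap\dot r)>0$. In the first case this is a contradiction.

In the second case take $m>n$ with $I_m$ beyond $\sigma$, $a'$ and $c'$. For $u\in2^{I_m}$ choose $x_u\supseteq a'$ and $t_u\supseteq c'$ equal to $u$ on $I_m$, all mutually Cohen over $M$. Put $E_u=\{y\in[\sigma]:y\restriction I_m=u\}$. Then
$$\sum_{u,v}\Big(\lambda(E_{u+v}\setminus\dot q[x_u])+\lambda(E_{u+v}\setminus\dot r[t_v])\Big)<2^m\lambda([\sigma])=\sum_{u,v}\lambda(E_{u+v}).$$
So some $E_{u+v}\cap\dot q[x_u]\cap\dot r[t_v]$ has positive measure. A member of it that is random over $M[t_v,x_u]$ gives a generic filter containing both $w$ and $(c,\dot r)$, a contradiction. ∎

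Let $Y$ be a countable set of reals, partitioned into sets $Y^e_n$ $(n<\omega,\ e<2)$, and let $\emptyset\ne J\subseteq\{0,1\}$. Call $Y$ *$J$-rich over $M$* if, for every finite $F\subseteq Y$:

- the members of $F$ are mutually Cohen over $M$, and $M[F]$ is good;
- $Y^e_n\setminus F$ is dense in $R(M[F],\mathbb C)$ for all $n$ and all $e\in J$.

A $\{0,1\}$-rich set over $M_\alpha$ exists: choose its members one at a time, using 3.4 to meet the density requirements.

Let $R^J(M,A)$ be the set of $M$-generic $g\subseteq A$ such that $Y$ is $J$-rich over $M[g]$. Give it the topology generated by those of all the spaces $R(M[F],A)$.

**3.5 Claim.** *Let $Y$ be $J$-rich over $M$.*

1) *$R^J(M,A)$ meets every nonempty open $U\subseteq R(M[F],A)$. If $J=\{e\}$ and $A=\mathbb C$, the point can be chosen to clash above $n$ with every $t\in Y^{1-e}_n\setminus F$, for all $n$.*

2) *$\bar A\mapsto R^J(M,A_\gamma)$ is a commitment over $M$.*

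*Proof.* The space $\Omega=\bigcap_FR(M[F],A)$ is Polish, being the closed diagonal of a countable product. A point $g\in\Omega$ lies in $R^J(M,A)$ iff it meets the following requirement for all finite $F'\subseteq Y$, all $n$, all $e\in J$, and all basic $O\subseteq R(M[F'],A\times\mathbb C)$:
$$\text{the section }O_g\text{ is empty or meets }Y^e_n\setminus F'.\tag{$\ddagger$}$$
By $(*)$, the projection of $O$ is clopen. So each requirement is open in $\Omega$, and $R^J(M,A)$ is Polish.

1) We build increasing finite sets $F_l\subseteq Y$ and decreasing nonempty basic sets $U_l\subseteq R(M[F_l],A)$, starting with $F_0=F$ and $U_0\subseteq U$. There are three kinds of tasks.

(i) *Put a given $t$ into $F_l$.* Use 3.4. For the second assertion, if $t\in Y_n^{1-e}\setminus F_l$, also make all points of $U_{l+1}$ clash with $t$ above $n$. This is possible because clashing is an open condition.

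(ii) *Make the diameter of $U_l$ small in a complete metric of $R(M[F'],A)$, for a given $F'\subseteq F_l$.* Use continuity of the inclusion.

(iii) *Meet a requirement $(\ddagger)$ with $F'\subseteq F_l$.* If $O_g=\emptyset$ for some $g\in U_l$, shrink $U_l$ so that this holds throughout. Otherwise 3.4, applied over $M[F'][g]$ for any $g\in U_l$, shows that
$$O'=\{(g,t)\in R(M[F_l],A\times\mathbb C):g\in U_l,\ (g,t)\in O\}$$
is nonempty. It is open, and so is its projection to $R(M[F_l],\mathbb C)$. By richness this projection contains some $t\in Y^e_n\setminus F_l$. Put $F_{l+1}=F_l\cup\{t\}$, and take $U_{l+1}\subseteq\{g:(g,t)\in O'\}$.

Carry out all the tasks. Since basic sets are clopen, the $U_l$ have a common point in $\Omega$, and it meets every requirement. When $J=\{e\}$, members of $Y_n^{1-e}\setminus F$ enter only through (i), so the clashes hold.

2) Invariance is clear. Let $A\lessdot A'$, and let $\rho$ be restriction. By 3.4, richness over $M[g']$ implies richness over $M[\rho g']$. Hence $\rho$ maps $R^J(M,A')$ continuously into $R^J(M,A)$. For open $U\subseteq R(M[F],A')$, part 1), applied over $M[g]$ to $A'/g$ for each $g\in R^J(M,A)$, gives
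$$\rho[U\cap R^J(M,A')]=\rho[U]\cap R^J(M,A).$$
So 1.5(2)(b) follows from 1.6(2). ∎

*Proof of 3.3.* Build the trees $T_n$ together. If $\langle T_n|\alpha\rangle\in M_\alpha$, take a $\{0,1\}$-rich $Y_\alpha$ over $M_\alpha$, and let level $\alpha$ of $T_n$ be $Y^0_{\alpha,n}\cup Y^1_{\alpha,n}$.

By 1.4(2), fix almost disjoint positive sets $S_k$ for $0<k<\omega_2$. Say that $Z\subseteq\omega_1$ *separates* a sequence $\langle e_k\rangle$ of zeros and ones if, modulo $\mathcal D$,
$$e_k=0\Rightarrow S_k\subseteq Z,\qquad e_k=1\Rightarrow S_k\cap Z=\emptyset .$$
Each $Z$ separates at most one sequence. Since $2^{\aleph_1}<2^{\aleph_2}$, we can fix a sequence separated by no $Z$.

The bookkeeper follows 1.11. At stage $0$ the forcer makes the commitments $R^{\{0,1\}}$ defined from the $Y_\alpha$. At stage $k>0$ he makes on $S_k$ the commitments $R^{\{e_k\}}$ over $M_\alpha[g_k]$. This is legal, since $k(k,\alpha)=0$ for almost all $\alpha\in S_k$.

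He always continues with a tree $T^k$ from 1.12(1). By 3.5(1), at active $\alpha\in S_k$ he can choose its level $\alpha$ so that each node $x$ on it satisfies:

$(\star)$ for all sufficiently large $n$, $x$ clashes above $n$ with every member of $Y^{1-e_k}_{\alpha,n}$.

Here the completion of $T^k|\alpha$ is identified with that of $\mathbb C$ in $M_\alpha[g_k]$.

*Clause* (a). Fix $j$. For almost all $\alpha$, the set $Y_\alpha$ is forced to be $J$-rich over $M_\alpha[g_j]$ for some $J$. Hence $B_{j,n}$ keeps $\bar\nu$ random, and (B) holds for $B_{j,n}\lessdot B_{j,n+1}$.

It remains to treat $B_{i,n}\lessdot B_{j,n}$. By transitivity, splitting at $k(j,\alpha)$ if necessary, assume $k(j,\alpha)\le i$. Let $F$ be the set of generic nodes of $T_0,\dots,T_{n-1}$ at level $\alpha$. Let $U$ be a nonempty open subset of $R(M_\alpha[g_i][F],(B_j|\alpha)/g_i)$. By 3.5(1), $U$ meets the fibre over $g_i$ of the commitment in force in a nonempty open set. Since the play is faithful, some condition of $B_j/G_i$ forces $g_j\in U$.

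*Clause* (b). Suppose an upper bound $B^*$ keeps $\bar\nu$ random. Let $\dot t_{\alpha,n}$ name the generic node of $T_n$ at level $\alpha$, and put
$$Z=\{\alpha:\ \Vdash_{B^*}\ \dot t_{\alpha,n}\in Y^0_{\alpha,n}\text{ for all sufficiently large }n\}.$$
Fix $k>0$. Take a complete subalgebra of size $\aleph_1$ that keeps $\bar\nu$ random and contains $B_{k+1}$ and all the $T_n$. For almost all $\alpha\in S_k$, the corresponding model $M_\alpha[G|\alpha]$ contains $\langle t_{\alpha,n}:n<\omega\rangle$ and the generic node $x$ of $T^k$ at level $\alpha$.

The reals that agree with $x+t_{\alpha,n}$ on some $I_m$, $m>n$, form a set of measure at most $2^{-n}$. As $\nu_\alpha$ is random over the model, $x$ clashes with $t_{\alpha,n}$ above $n$ for only finitely many $n$. By $(\star)$, it is forced that $t_{\alpha,n}\in Y^{e_k}_{\alpha,n}$ for all sufficiently large $n$. So $Z$ separates $\langle e_k\rangle$, a contradiction. ∎

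**3.6 Discussion.** We have not found an exact combinatorial equivalent of the bookkeeper's winning. Nor do we know whether $\diamondsuit$ alone provides some oracle and some filter $\mathcal D$ for which she wins. Theorem 3.3 refutes the general iteration theorem beyond $\omega_2$, but it does not exclude longer iterations of particular forcings.

## References

[Br] J. Brendle, *Shattered iterations*, arXiv:2302.05069.

[DJ] K. Devlin and H. Johnsbråten, *The Souslin Problem*, Lecture Notes in Math. 405, Springer, 1974.

[GKSW] M. Goldstern, J. Kellner, S. Shelah and W. Wohofsky, *Borel conjecture and dual Borel conjecture*, Trans. Amer. Math. Soc. 366 (2014).

[J1] R. Jensen, *Definable sets of minimal degree*, in Mathematical Logic and Foundations of Set Theory, North-Holland, 1970.

[J2] R. Jensen, *The fine structure of the constructible hierarchy*, Ann. Math. Logic 4 (1972).

[KS] J. Kellner and S. Shelah, *Preserving preservation*, J. Symbolic Logic 70 (2005); arXiv:math/0405081.

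[Shf] S. Shelah, *Proper and Improper Forcing*, 2nd ed., Springer, 1998.

[Sh669] S. Shelah, *Non Cohen oracle c.c.c.*, arXiv:math/0303294.

[Sh895] S. Shelah, *Large continuum, oracles*, arXiv:0707.1818.

[Y] Y. Yoshinobu, *The ∗-variation of the Banach–Mazur game and forcing axioms*, arXiv:1503.06703.
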